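# Reducible fibers over algebraic points and semiabelian surfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\phi\colon X\to X_0$ be a covering of curves of degree $n$ over a number field, with alternating or symmetric monodromy. For every $d$ up to a small fixed power of $n$, we determine exactly when infinitely many fibers over degree $d$ points are reducible and contain no degree $d$ point. No hypothesis is made on the genus or on the branch points. After a finite extension of the ground field, this happens if and only if $\phi$ comes from projecting a curve on a semiabelian surface to a one-dimensional quotient, and an associated intersection number divides $d$. For such $\phi$ and $d$, this settles the finiteness problem of Kadets and Neftin.

## 1. Introduction

Hilbert's irreducibility theorem says that a covering $\phi\colon X\to\mathbb P^1$ over a number field has irreducible fibers over most rational points. The values of $\phi$ at rational points are obvious exceptions, and it is an old problem to decide when there are only finitely many others. Kadets and Neftin [KN] posed this problem for points of any fixed degree $d$, and proved finiteness for coverings with many branch points. Our goal is to find all coverings of large degree and typical monodromy for which finiteness fails.

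Let $k\subset\mathbb C$ be a finitely generated field. A *covering* is a finite morphism of smooth, projective, geometrically integral curves, and *monodromy* means geometric monodromy. Write $|X|_d$ for the set of closed points of degree $d$. For a covering $\phi\colon X\to X_0$ over $k$, put
$$\operatorname{Red}_d(\phi)=\{P\in|X_0|_d\setminus\phi(|X|_d)\ :\ \phi^{-1}(P)\text{ is reducible}\}.$$
We call this set *potentially infinite* if it becomes infinite when $k$ is replaced by some finite extension. Throughout, $c$ denotes a sufficiently large absolute constant. The answer is simplest to state over an elliptic curve.

**Theorem 1.1.** *Suppose $\phi\colon X\to E$ is a covering of an elliptic curve, of degree $n\ge\max\{(2d)^c,13g(X)\}$ and monodromy $A_n$ or $S_n$. Then $\operatorname{Red}_d(\phi)$ is potentially infinite if and only if $X$ maps birationally onto a curve $C$ on a complex abelian surface $A$, such that $\phi$ is induced by a homomorphism $A\to E$ and the self-intersection $C^2$ divides $d$.*

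One direction has a short explanation. Two points of $C$ in the same fiber differ by an element of the elliptic curve $\ker(A\to E)$. So the curve of such pairs covers an elliptic curve with degree $C^2$, however large $n$ is. The same construction works on tori, and it is compatible with finite quotients and base change. Below, a bar denotes the smooth projective model of a curve.

**Definition 1.2.** A *semiabelian presentation* of $\phi\colon X\to X_0$ consists of the following data over $\mathbb C$:

1. an exact sequence $0\to U\to A\xrightarrow{\pi}T\to0$ of commutative algebraic groups, where each of $U,T$ is $\mathbb G_m$ or an elliptic curve;
2. a closed irreducible curve $C\subset A$ dominating $T$;
3. a finite group $\mu$ of automorphisms of the variety $A$ which preserves $C$, and which through its linear parts preserves $U$ and acts faithfully on both $U$ and $T$;
4. a covering $\beta\colon X_0\to\bar T/\mu$, such that $\phi$ is the normalized pullback of $\bar C/\mu\to\bar T/\mu$.

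Thus $\mu$ is cyclic of order $1,2,3,4$ or $6$. Let $C^2$ be the number of points in which $C$ meets a general translate of itself. The *level* of the presentation is
$$\frac{\deg\beta\cdot C^2}{\gcd(2,|\mu|)}.$$
The *level* $\lambda(\phi)$ of $\phi$ is the least level of a presentation, or $\infty$ if there is none.

Let $X_2$ be the curve of unordered pairs of distinct points in a fiber of $\phi$. Given a presentation, subtraction on $A$ induces a map
$$\kappa\colon X_2\longrightarrow\bar U/\langle\mu,-1\rangle\cong\mathbb P^1.$$
Our main theorem says that these maps are the only obstruction to finiteness.

**Theorem 1.3.** *Suppose $\phi\colon X\to X_0$ is a covering over $k$ of degree $n\ge(2d)^c$ and monodromy $A_n$ or $S_n$. Then $\operatorname{Red}_d(\phi)$ is potentially infinite if and only if $\lambda(\phi)$ divides $d$.*

*In that case, the map $\kappa$ of a presentation of minimal level descends to a map from $X_2$ to a conic $B$ over $k$, and all but finitely many points of $\operatorname{Red}_d(\phi)$ are images of fibers of $\kappa$. The set $\operatorname{Red}_d(\phi)$ is infinite over $k$ itself if and only if $d/\lambda(\phi)$ is even or $B(k)\neq\emptyset$.*

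We also control the Galois group $G_P\le S_n$ of the fiber over $P$.

**Theorem 1.4.** *Under the hypotheses of Theorem 1.3, the following holds for all but finitely many $P\in|X_0|_d$. The group $G_P$ contains a conjugate of $A_{n-2}$. If $\lambda(\phi)$ does not divide $d$, then $G_P$ is $A_n$ or $S_n$ for $P\notin\phi(|X|_d)$, and is $A_{n-1}$ or $S_{n-1}$ for $P\in\phi(|X|_d)$.*

When the degree is large compared to the genus, no base change is needed.

**Theorem 1.5.** *Suppose in addition that $n\ge13g(X)$. Then $\operatorname{Red}_d(\phi)$ is potentially infinite if and only if $\phi$ has a presentation of level dividing $d$ in which $\beta$ is an isomorphism. Such a covering has at most $d+4$ branch points.*

On a fixed curve of genus at least $2$, every indecomposable rational function of large degree $n$ has monodromy $A_n$ or $S_n$ [NZ, Theorem 1.1]. So Theorem 1.5 solves the finiteness problem for all these functions. In genus $0$ and $1$ it does so outside the explicit families listed in that theorem.

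Kadets and Neftin also ask when two value sets on points of bounded degree have finite intersection. The level governs this question too.

**Theorem 1.6.** *There is an absolute constant $c'$ with the following property. Let $\phi\colon X\to X_0$ and $\phi'\colon X'\to X_0$ be coverings over $k$ of degrees $n,n'\ge(2d)^c$, whose monodromy groups contain $A_n$ and $A_{n'}$. If $\phi(|X|_d)\cap\phi'(|X'|_d)$ is infinite, then either $\phi$ and $\phi'$ are isomorphic over $\mathbb C$, or both have level at most $(2d)^{c'}$.*

These results rest on the following geometric theorem.

**Theorem 1.7.** *Suppose $\phi$ is a covering of complex curves of degree $n\ge(2d)^c$ and monodromy $A_n$ or $S_n$. If one of $\operatorname{gon}(X_2)$ and $\lambda(\phi)$ is at most $d$, then*
$$\operatorname{gon}(X_2)=\lambda(\phi),$$
*and every function of degree at most $d$ on $X_2$ factors through the map $\kappa$ of a presentation of minimal level.*

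### 1.1. Sketch of the main argument

Let $\gamma$ be a function of degree $d$ on the curve of pairs. Its values on the generic fiber form an $n\times n$ array $(\gamma_{ij})_{i\ne j}$ of algebraic functions on $X_0$, each of height about $d/n^2$. We want to write $\gamma_{ij}=f(u_j-u_i)$ for points $u_i$ of a one-dimensional algebraic group.

Hurwitz's bound for the Galois closure forces ramification, and at ramification points two columns of the array collide. A determinant of monomials in the entries of a few rows then has more zeros than its height allows, so it vanishes. Hence the columns, restricted to any few rows, lie on a curve of small degree. As rows are added, these curves stabilize. This gives one curve $W$ over $\mathbb C(X_0)$, with functions $f_i$ and points $P_j$ such that $\gamma_{ij}=f_i(P_j)$.

The branch points of $f_i$ depend only on the index $i$, and their heights are too small for them to be nonconstant. Therefore the $n$ coverings $f_i\colon W\to\mathbb P^1$ are isomorphic. The resulting automorphisms of $W$ produce the group $U$. Finally, the divisor $\sum[u_i]$ traces out a curve with too many automorphisms to have genus above one, and this curve produces $T$.

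### 1.2. Related work

For $X_0=\mathbb P^1$ and $n\ge\max\{2g(X),6\}$, Kadets and Neftin [KN, Theorem 1.2] prove that $\operatorname{Red}_d(\phi)$ is finite when $d<\min\{b/6-3,(n-2)/3\}$, where $b$ is the number of branch points. They also show that finiteness fails for the polynomials $x^r(x-1)^s$ with $r,s$ coprime. When $b$ is comparable to $n$, their range of $d$ is longer than ours. We make no attempt to optimize $c$.

For $d=1$ the problem concerns genera rather than gonalities. Guralnick–Shareshian [GS] and Neftin–Zieve [NZ] tabulated the ramification types for which $X_2$ has genus zero, and Monderer–Neftin [MN] applied this to specializations. By Theorem 1.7, in large degree these are exactly the coverings of level one. Coverings of elliptic curves by curves of genus two were studied by Frey–Kani [FK], and the relation of their fiber square to the complementary elliptic curve appears in Gallese [Ga].

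Several of our tools have precedents. The Castelnuovo–Severi inequality is applied to towers of resolvents in [KN], and to Galois conjugates of a gonal function by Poonen [Po]. Pakovich [Pa] applies Hurwitz's bound to fiber products. Lemma 2.5 is a function field form of the determinant method of Bombieri–Pila [BP]. The principle that a small family of correspondences closed under composition comes from a group is that of Hrushovski's group configuration and of Elekes–Szabó [ES]; see [BB]. Here we construct the group directly. Our proofs do not use the classification of finite simple groups.

### 1.3. Structure of the paper

Section 2 contains genus estimates, an interpolation bound and examples. Section 3 treats the resolvent curves which are not quotients of the curve of ordered pairs. Section 4 constructs the group $U$, and Section 5 constructs the surface and proves Theorem 1.7. Theorems 1.1 and 1.3–1.5 are deduced in Section 6, and Theorem 1.6 in Section 7.

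## 2. Preliminaries

### 2.1. Notation

In Sections 2–5 we work over $\mathbb C$, in the following situation.

**Setup 2.1.** The covering $\phi\colon X\to X_0$ has monodromy $G=A_n$ or $S_n$, and its degree $n$ exceeds an absolute constant. Put $K=\mathbb C(X_0)$ and $\mathcal G=\operatorname{Gal}(\bar K/K)$. The group $\mathcal G$ acts on the generic fiber $\{1,\dots,n\}$ through $G$. Let $L=\mathbb C(\tilde X)$ be the Galois closure, and let $K_I\subset L$ be the fixed field of the pointwise stabilizer of a set $I$. Let $Y_m$ be the curve with function field $K_{\{1,\dots,m\}}$, so that $X_2=Y_2/S_2$. For $\gamma\in K_{12}$ put $\gamma_{ij}=\sigma\gamma$, where $\sigma1=i$ and $\sigma2=j$.

**Remark 2.2.** Let $|I|\le n-5$. Suppose a subgroup of $\operatorname{Gal}(\bar K/K_I)$ has index less than $n-|I|$, or is normal with finite solvable quotient. Then it induces all even permutations of the complement of $I$, since the alternating group is simple.

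A quantity is *small* if it is at most $(2d)^a$ for an absolute constant $a$. Only finitely many such bounds occur, and $c$ is chosen so that $n\ge(2d)^c$ exceeds all of them.

We use two standard intersection bounds. Distinct irreducible curves of degrees $a,b$ in projective space have at most $ab$ common points (Bézout). A curve on a product of two curves, of degrees $a,b$ over the factors, has self-intersection at most $2ab$ (Hodge index).

### 2.2. Heights and the normalized genus

A *function field* is a subfield $F\subset\bar K$ that is finitely generated and of transcendence degree one over $\mathbb C$. For $a\in F$, put
$$\|F\|=\frac{[FK:K]}{[FK:F]},\qquad\rho(F)=\frac{2g(F)-2}{\|F\|},\qquad\operatorname{ht}(a)=\frac{\deg_F(a)}{\|F\|}.$$
If $F\subset F'$, then $\|F'\|=[F':F]\,\|F\|$. Hence the height does not depend on $F$. It is $\mathcal G$-invariant and vanishes only on constants.

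A complex polynomial in $a_1,\dots,a_r$, of degree at most $D$ in each variable, has height at most $D\sum\operatorname{ht}(a_i)$. A root of a nonzero polynomial over $\bar K$ has height at most the sum of the heights of the coefficients.

**Lemma 2.3.**

1. *If $F\subset F'$ has ramification divisor $R$, then $\rho(F')-\rho(F)=\deg R/\|F'\|\ge0$.*
2. *If $F\subset F_1\cap F_2$, then $\rho(F_1F_2)-\rho(F_2)\le\rho(F_1)-\rho(F)$.*
3. *We have $\rho(F(a))-\rho(F)\le2([F(a):F]-1)\operatorname{ht}(a)$. Hence if $F'$ is generated over $F$ by elements of height at most $h$, then $\rho(F')-\rho(F)\le2[F':F]h$.*
4. *If $F\subset L$ is stable under $A_n$, which acts on it nontrivially, then $\rho(F)\ge1/84$.*

*Proof.* Part (1) is the Riemann–Hurwitz formula, and (2) follows from Abhyankar's lemma.

For (3), put $e=[F(a):F]$. The Castelnuovo–Severi inequality $g(F(a))\le e\,g(F)+(e-1)(\deg a-1)$ gives the first claim. The second follows because $\sum(e_i-1)\le\prod e_i$.

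In (4), $A_n$ acts faithfully, so $g(F)\ge2$. Hurwitz's bound gives $2g(F)-2\ge n!/84$, while $\|F\|\le n!$. ∎

**Lemma 2.4.** *Let $a_1,\dots,a_r\in\bar K$ have height at most $h$, and let $E\ni a_1$ be a function field with $[E:\mathbb C(a_1)]\le e$. Put $E_j=E(a_1,\dots,a_j)$ and $F_j=\mathbb C(a_1,\dots,a_j)$. Suppose that all the degrees $[E_{j+1}:E_j]$ are at most $M$, and that at most $t$ of them exceed $1$. Then $[E_r:F_r]\le e$ and $\rho(F_r)\le2hM(t+e)$.*

*Proof.* The degrees $e_j=[E_j:F_j]$ are nonincreasing. With $m_j=[E_{j+1}:E_j]$ we have
$$[F_{j+1}:F_j]-1=\frac{m_je_j}{e_{j+1}}-1\le(m_j-1)+M(e_j-e_{j+1}).$$
Sum over $j$, and use Lemma 2.3(3) and $\rho(F_1)<0$. ∎

### 2.3. An interpolation bound

**Lemma 2.5.** *Let $F'/F$ be an extension of function fields of degree $\ell$, with doubly transitive monodromy and ramification divisor $R$. Let $b_1,\dots,b_N\in F'$ be linearly independent over $F$, with poles bounded by a divisor $\mathcal D$. Then*
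$$(N-1)\deg R\le2(\ell-1)\deg\mathcal D.$$

*Proof.* Let $\tau_1,\dots,\tau_\ell$ be the $F$-embeddings of $F'$ into its Galois closure $M$. Number them so that $\Delta=\det(\tau_jb_i)_{i,j\le N}\ne0$.

Let $v$ be a place of $M$ and let $j\neq j'$. If $\tau_j$ and $\tau_{j'}$ pull $v$ back to the same place of $F'$, with uniformizer $z$, put $\nu_v(j,j')=v(\tau_jz-\tau_{j'}z)$. Otherwise put $\nu_v(j,j')=0$. By the formula for the different, $\sum_{j'\ne j}\nu_v(j,j')$ is the multiplicity of $\tau_jR$ at $v$. Double transitivity then gives, for every pair $j\ne j'$,
$$\sum_v\nu_v(j,j')=\frac{[M:F']\deg R}{\ell-1}.$$

Multiply the $j$-th column of $\Delta$ by the power of $\tau_jz$ prescribed by $\mathcal D$. The columns belonging to one place of $F'$ are then the values of a single vector of power series at the various $\tau_jz$. So the new determinant is divisible by the product of the corresponding Vandermonde determinants, and
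$$v(\Delta)\ge-\sum_{j\le N}v(\tau_j\mathcal D)+\sum_{j<j'\le N}\nu_v(j,j').$$
Summing over $v$ gives $N\deg\mathcal D\ge\binom N2\deg R/(\ell-1)$. ∎

The fields $K_I$ may be unramified over one another. The next proposition finds the necessary ramification in suitable subfields.

**Proposition 2.6.** *Let $F_0\subset E$ be function fields with $[E:F_0]\le e$. Let $S\subset\bar K^m$ be a set of $\ell\ge2$ points, with coordinates of height at most $h$, which $\operatorname{Gal}(\bar K/E)$ permutes doubly transitively. Put $\eta=10^{-4}$, and suppose that*

- *$\rho(F_0)\le\eta$ and $em\ell h\le\eta$;*
- *$E(S)$ contains a function field $F_1$, generated by elements of height at most $\eta/e$, with $\rho(F_1)\ge1/84$.*

*Then the polynomials of degree at most $D$ in each variable restrict to a space of functions on $S$ of dimension at most $1+200\,\ell^2h\,mD$.*

*Proof.* Let $F\subset E$ be generated over $F_0$ by the coefficients of the polynomial $\prod_{p\in S}(t_0-p_1t_1-\dots-p_mt_m)$. These have height at most $m\ell h$, so $\rho(F)\le3\eta$ by Lemma 2.3(3). The set $S$ is stable under $\operatorname{Gal}(\bar K/F)$. So the fields $F(p)$, for $p\in S$, are conjugate doubly transitive extensions of $F$ of degree $\ell$.

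Since $[E(S):F(S)]\le e$, we have $1/84\le\rho(F(S)F_1)\le\rho(F(S))+2\eta$. Hence $\rho(F(S))-\rho(F)\ge1/100$, and Lemma 2.3(2) gives
$$\rho(F(p))-\rho(F)\ge\frac1{100\,\ell}.$$

The dimension in question equals the dimension $N$ of the $F$-span of the monomials evaluated at $p$. Their poles are bounded by a divisor of degree at most $mDh\,\|F(p)\|$. Lemma 2.5 gives $(N-1)/(100\ell)\le2\ell\,mDh$. ∎

### 2.4. Semiabelian coverings

**Lemma 2.7.** *Suppose $\phi$ has a presentation with $C^2<n$, and let $\tilde C$ be the normalization of $C$. Then:*

1. *$\kappa$ is nonconstant, and its degree is the level of the presentation;*
2. *$\tilde C\to T$ is finite, and its ramification divisor has degree at most $C^2$;*
3. *if $T$ is an elliptic curve, so is $U$.*

*Proof.* For $s\in T$, let $Z_s\subset\bar C\times\bar C$ be the pullback of the graph of translation by $s$ on $\bar T$, so that $Z_s$ is given by $\pi x-\pi y=s$. Let $\delta_s$ be the degree of the rational map $x-y$ from $Z_s$ to $\pi^{-1}(s)\cong U$. For general $s$ we have $\delta_s=C^2$. We claim that $\delta_s$ is independent of $s$.

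Suppose $U$ is elliptic. Then $\pi$ is proper, so $\tilde C\to T$ is finite. The maximal abelian quotient $A\to A^{\rm ab}$ is finite on $U$, and $x-y$ extends to a morphism $\bar C\times\bar C\to A^{\rm ab}$. The claim follows because the curves $Z_s$ are numerically equivalent.

Suppose $U=\mathbb G_m$. If a point $p\in\bar C\setminus\tilde C$ lay over $T$, then for general $s$ the $n$ points $(p,y)\in Z_s$ would all be zeros, or all be poles, of $x-y$. This contradicts $C^2<n$, so $\tilde C\to T$ is finite. If $T$ is elliptic, then $C$ is complete and every $\delta_s$ is zero.

If instead $U=T=\mathbb G_m$, write $A=T\times U$. The zeros and poles of $x-y$ lie at pairs $(p,p')$ over the same point of $\bar T\setminus T$. Let $e,e'$ be the ramification indices at $p,p'$, and let $a,a'$ be the orders of the $U$-coordinate. Locally $Z_s$ has equation $z^e=s^{\pm1}z'^{e'}$, and its branches carry $|ae'-a'e|$ zeros or poles in total. This does not depend on $s$, proving the claim.

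By Remark 2.2, the monodromy of $\bar C\to\bar T$ contains $A_n$. So $Z_0$ is the union of the diagonal and one irreducible curve $Y$. The map $x-y$ is nonconstant on $Y$, because $n\ge3$, and it has degree $\delta_0=C^2$. This proves (3).

The curve $X_2$ is the pullback of $Y/(\mu\times S_2)$ under $\beta$. Hence $\deg\kappa=\deg\beta\cdot C^2\,|\langle\mu,-1\rangle|/(2|\mu|)$, which is the level.

Finally, a point $p\in\tilde C$ of ramification index $e$ gives $e-1$ branches of $Y$ through $(p,p)$, and $x-y$ takes the value $0\in U$ on each. This proves (2). ∎

### 2.5. Examples

**Example 2.8** (Tori). Let $A=\mathbb G_m^2$ and $\mu=1$. Then the projection is a monomial $u^rv^s$ on a plane curve $C$, and $C^2$ is twice the area of the Newton polygon of $C$. A line gives the polynomials $x^r(x-1)^s$ of [KN, §2.5], of level one. The graph of a polynomial $p$ of degree $e$ with $p(0)\neq0$ gives a presentation of $x^{n-e}p(x)$ of level $e$.

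**Example 2.9** (Abelian surfaces). An indecomposable covering of an elliptic curve by a curve $C$ of genus two has a presentation of level $2$, with $A=\operatorname{Jac}C$. Dividing by the hyperelliptic involution gives the rational functions of [FK], of level one. In general they have five branch points.

**Example 2.10** (The mixed case). Let $C$ be an elliptic curve with two points $p,q$ removed, where $p-q$ has order $n$. Let $A$ be its generalized Jacobian, so that $C^2=2$. A function with divisor $n(p-q)$ induces $\pi\colon A\to\mathbb G_m$. Dividing by the involution $x\mapsto p+q-x$ gives the Zolotarev polynomials, of level one.

## 3. Gonality of resolvent curves

**Proposition 3.1.** *There is an absolute constant $c_0>0$ such that every subgroup $H\le G$ with $\operatorname{gon}(\tilde X/H)\le c_0n$ contains a conjugate of $A_{n-2}$.*

*Proof.* We first show that $\operatorname{gon}(Y_3)\ge n/400$. Let $\gamma\in K_{123}$ be nonconstant of degree $e<n-2$. Then $\gamma\notin K_{12}$, so $K_{12}(\gamma)=K_{123}$. List the conjugates of $\gamma$, beginning with $\gamma_{123},\gamma_{124},\dots,\gamma_{12n}$. These first terms already generate $L$ over $K_{123}$, in steps of degree at most $n$. Lemmas 2.3(4) and 2.4 give
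$$\frac1{84}\le\frac{2e}{n(n-1)(n-2)}\cdot n\cdot2n,$$
and so $e\ge n/400$.

Now let $\gamma\in L^H$ be nonconstant of degree $e\le n$. Its height is $e/N$, where $N=[G:H]$. If $A_n$ fixes $\gamma$, this height is at least $1/2$, so $N\le2n$.

Otherwise, list the $A_n$-orbit as $a_1=\gamma,a_2,\dots$, so that each later term is $\tau a_i$ for a $3$-cycle $\tau$ and an earlier term $a_i$. All conjugates of $\tau a_i$ over $K(a_i)$ have the form $\tau'a_i$ with $\tau'$ a $3$-cycle. So Lemma 2.4 applies with $E=L^H$, $M=n^3$ and $t=n^2\ge\log_2n!$. It gives $1/84\le4n^6/N$.

In both cases $H$ has index less than $\binom n7$ in $S_n$. By [DM, Theorem 5.2B], for large $n$ such a subgroup preserves a set $I$ with $|I|\le6$ and contains all even permutations of its complement. If $|I|\ge3$, a subgroup of index at most $120$ in $H$ fixes three points. Gonality does not increase on passing to a quotient, so $n/400\le\operatorname{gon}(Y_3)\le120e$. Thus any $c_0<1/48000$ works. ∎

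## 4. Functions on the curve of pairs

In this section and the next we assume $n\ge(2d)^c$.

**Definition 4.1.** A *difference structure* consists of a connected one-dimensional complex algebraic group $U$, written additively, a continuous homomorphism $\epsilon\colon\mathcal G\to\operatorname{Aut}(U)$ with finite image $\mu$, and points $u_1,\dots,u_n\in U(\bar K)$, such that
$$u_{\sigma j}-u_{\sigma i}=\epsilon_\sigma\bigl(\sigma(u_j-u_i)\bigr)\qquad(\sigma\in\mathcal G).$$
It *represents* $\gamma\in K_{12}$ if $\gamma=f(u_2-u_1)$ for a $\mu$-invariant function $f\in\mathbb C(U)$.

Let $K'$ be the fixed field of $\ker\epsilon$, and let $\delta$ be the degree of $u_2-u_1$ as a map to $\bar U$ from the curve with function field $K'K_{12}$. By Remark 2.2, $[K'K_{12}:K_{12}]=|\mu|$. If a nonconstant $\gamma$ is represented, then $\delta\deg f=|\mu|\deg\gamma$ and $|\mu|\le\deg f$. Therefore
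$$\delta\le\deg\gamma.\tag{4.1}$$

**Theorem 4.2.** *Any two nonconstant functions of degree at most $d$ on $Y_2$ are represented by a common difference structure.*

Fix one such function $\gamma$. Its height is at most $h=d/(n(n-1))$. It lies in neither $K_1$ nor $K_2$, and so it generates $K_{12}$ over each of them. Thus the entries in any row or column of $(\gamma_{ij})$ are distinct.

### 4.1. Interpolating the columns

Put $m_0=d+20$. For a set $I$ of indices, let
$$p_j^I=(\gamma_{ij})_{i\in I}\in\mathbb A^I(\bar K),\qquad S_I=\{p_j^I:j\notin I\}.$$

**Lemma 4.3.** *If $2\le m=|I|\le2m_0$, then $S_I$ lies on an irreducible curve $W_I\subset\mathbb A^I_{\bar K}$ on which every coordinate is nonconstant of degree at most $200md$.*

By Bézout, $W_I$ is the only irreducible curve of small degree containing $n/2$ points of $S_I$. In particular $W_I$ is defined over $K_I$, and $W_J$ projects dominantly onto $W_I$ whenever $I\subset J$.

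*Proof.* We may take $I=\{1,\dots,m\}$. Put $E=K_I$ and $F_0=\mathbb C(\gamma_{12},\dots,\gamma_{1m})$. By Lemma 2.4, $[E:F_0]\le d$ and $\rho(F_0)\le2hn(m+d)$. We have $E(S_I)=L$, and the field $F_1$ generated by all the $\gamma_{ij}$ satisfies $\rho(F_1)\ge1/84$. So Proposition 2.6 applies and gives:

$(*)$ *the polynomials of degree at most $D$ in each variable restrict to a space of dimension at most $1+200mdD$ on $S_I$.*

We argue by induction on $m$, first finding a possibly reducible curve $V\supset S_I$ of small degree defined over $K_I$. For $m=2$, apply $(*)$ with $D=400d$, for which $(D+1)^2>1+400dD$. For $m>2$, take
$$V=\{z\in W_{I\setminus\{m\}}\times\mathbb A^1:(z_1,z_m)\in W_{\{1,m\}}\}.$$
This is a proper hypersurface section of an irreducible surface. By induction its degree is at most $200m^2d\cdot800d$.

Let $W_I$ be a component of $V$ that meets $S_I$. Its stabilizer in $\operatorname{Gal}(\bar K/K_I)$ has small index, so it is transitive on $S_I$. Hence $S_I\subset W_I$, and every coordinate is nonconstant on $W_I$.

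Let $s$ be the degree of a coordinate $z_i$ on $W_I$. The field $\bar K(W_I)$ has a basis over $\bar K(z_i)$ consisting of monomials in the other coordinates with exponents less than $s$. Multiplying by $1,z_i,\dots,z_i^s$ gives $s(s+1)$ monomials that are linearly independent on $W_I$. Their degrees are small, so by Bézout they are independent on $S_I$. Now $(*)$ gives $s(s+1)\le1+200mds$, whence $s\le200md$. ∎

**Proposition 4.4.** *There are a smooth, projective, geometrically integral curve $W/K$ of small genus, nonconstant functions $f_1,\dots,f_n\in\bar K(W)$ of small degree, and points $P_1,\dots,P_n\in W(\bar K)$, such that*
$$\sigma f_i=f_{\sigma i},\qquad\sigma P_i=P_{\sigma i},\qquad f_i(P_j)=\gamma_{ij}\quad(i\ne j).$$
*The field $\bar K(W)$ is generated by $f_1,\dots,f_{m_0}$.*

*Proof.* By symmetry, the degree $s_m$ of a coordinate on $W_I$ depends only on $m=|I|$, and $s_m$ divides $s_{m+1}$. Since $2^{m_0-2}>200m_0d$, there is an $m$ with $2\le m<m_0$ and $s_m=s_{m+1}$. Thus $W_{I\cup\{i\}}\to W_I$ is birational whenever $|I|=m$.

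Fix $I=\{1,\dots,m\}$. For every index $i$, the $i$-th coordinate of $W_{I\cup\{i\}}$ becomes a rational function $f_i$ on $W_I$. Let $W'\subset\mathbb A^n$ be the closure of the image of $(f_1,\dots,f_n)$.

If $|J|=m+1$, then the relations $z_i=f_i$ hold on $W_{I\cup J}$. So $W'$ projects dominantly onto $W_{I\cup J}$, and hence onto $W_J$. It is the only irreducible curve that projects dominantly onto all these $W_J$. Therefore $W'$ is stable under the action of $\mathcal G$ on $\mathbb A^n(\bar K)$ given by $(\sigma\cdot z)_{\sigma i}=\sigma(z_i)$. By Galois descent it defines a curve over $K$. Let $W$ be its smooth projective model.

Let $|J|\in\{m,m+1\}$, so that $W_{\bar K}$ is birational to $W_J$. As $W_J$ has small degree, its genus and its number of singular points are small. The points of $S_J$ are conjugate over $K_J$, so all of them are smooth. Hence each $p_j^J$ has a unique preimage in $W(\bar K)$.

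These preimages agree for $J\subset J'$, and any two $m$-sets not containing $j$ are linked by a chain of such inclusions. So the preimage depends only on $j$. Call it $P_j$. ∎

### 4.2. Finding the group

Call $a\in\mathbb P^1(\bar K)$ *low* if $a=\infty$ or $n^2\operatorname{ht}(a)$ is small. A nonconstant element of degree $e$ over $K_i$ has height at least $1/(en)$. Hence
$$\text{a low element of small degree over }K_i\text{ is constant.}\tag{4.2}$$

**Lemma 4.5.** *If $P\in W(\bar K)$ and $f_j(P)$ is low, then $f_i(P)$ is low for every $i$. The value $f_i(P_i)$ and the branch points of $f_i$ lie in $\mathbb P^1(\mathbb C)$.*

*Proof.* Let $y$ be a nonconstant complex linear combination of at most $m_0$ of the $f_j$. Let $Q(f_i,y)=0$ be the irreducible relation, which has small degree.

For all but at most $m_0+1$ indices $l$, the points $(f_i(P_l),y(P_l))$ are distinct and have low coordinates. By Bézout, $Q$ is up to a scalar the only polynomial of degree at most $\deg Q$ vanishing on them. By Cramer's rule, we can scale $Q$ so that its coefficients are low.

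Taking $y=f_j$ proves the first assertion. As $f_j(P_i)=\gamma_{ji}$, it follows that $f_i(P_i)$ is low. Next take $y$ to be a generator of $\bar K(W)$ over $\bar K(f_i)$. The finite branch points of $f_i$ are roots of the resultant $\operatorname{Res}_y(Q,\partial Q/\partial y)$, so they are low.

Both $f_i$ and $P_i$ are defined over $K_i$, and the number of branch points is small. Now apply (4.2). ∎

**Lemma 4.6.** *There are a connected one-dimensional complex algebraic group $U$ and an isomorphism of a $\mathcal G$-stable open subset of $W_{\bar K}$ with $U_{\bar K}$, under which each $f_i$ is the translate of a function in $\mathbb C(U)$ by a point of $U(\bar K)$.*

*Proof.* A covering of $\mathbb P^1_{\bar K}$ with complex branch points is defined over $\mathbb C$. So there are a complex curve $W_0$, a function $f\in\mathbb C(W_0)$, and an isomorphism $\iota_1\colon W_{\bar K}\to(W_0)_{\bar K}$ with $f_1=f\circ\iota_1$. Conjugating gives isomorphisms $\iota_i$ with $f_i=f\circ\iota_i$. Each is unique up to the deck group $\Phi$ of $f$, which has small order.

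Put $g_{ij}=\iota_i\iota_j^{-1}$. The $f_i$ are distinct, so the $g_{i1}$ are $n$ distinct automorphisms of a curve of small genus. By Hurwitz's bound, $g(W_0)\le1$.

If $g(W_0)=1$, take $U=W_0$ and use $\iota_1$. Every automorphism of $U_{\bar K}$ is a complex group automorphism composed with a translation, and the lemma follows.

Suppose $W_0=\mathbb P^1$. The stabilizer of $\iota_1$ in $\operatorname{Gal}(\bar K/K_1)$ has small index, so it is transitive on $\{2,\dots,n\}$. We may therefore choose the $\iota_i$ so that $g_{21},\dots,g_{n1}$ are conjugate under $\mathcal G$. They are then generic points of one irreducible complex curve $Z\subset\mathrm{PGL}_2\subset\mathbb P^3$.

For $x\in\{0,1,\infty\}$, the value $f(g_{21}x)=f_2(\iota_1^{-1}x)$ is low by Lemma 4.5, and hence so is $g_{21}x$. Thus $g_{21}$ is given by a matrix with low entries. It is defined over an extension of $K_{12}$ of degree at most $|\Phi|^2$. It follows that $Z$ has small degree.

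All $g_{ij}$ with $i\ne j$ lie on $\Phi Z\Phi$. The curve $Zg_{21}^{-1}$ contains the $n-2$ points $g_{i2}$ with $i\ge3$. By Bézout it is a component $U$ of $\Phi Z\Phi$, and so it is defined over $\mathbb C$. Since $g_{21}$ is a generic point of $Z$, we get $Uz=Z$ for all $z\in Z$. Hence $U=ZZ^{-1}$ is closed under products and inverses, so it is a connected one-dimensional subgroup.

Identify $W_{\bar K}$ with $\mathbb P^1$ by $\iota_2$. Then $f_2=f,f_3,\dots,f_n$ lie in one orbit of $U(\bar K)$. We claim that $U\subset\operatorname{Aut}(W_{\bar K})$ is stable under $\mathcal G$.

Let $U'$ be a Galois conjugate of $U$. At least $n-2$ of the $f_i$ lie in a single orbit of each of the two groups. Fix one of them, $f_l$, and write each of them as $f_i=f_l\circ v_i=f_l\circ v_i'$ with $v_i\in U$ and $v_i'\in U'$. The elements $v_i'v_i^{-1}$ lie in the deck group of $f_l$, so two of them coincide. This gives a nontrivial element $v_j^{-1}v_i$ of $U\cap U'$. A connected one-dimensional subgroup of $\mathrm{PGL}_2$ is determined by the fixed points of any of its nontrivial elements. So $U=U'$, as claimed.

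It follows that $f_1$ lies in the orbit too, and that the complement of the fixed points of $U$ is $\mathcal G$-stable. A complex base point identifies this complement with $U$. ∎

*Proof of Theorem 4.2.* The points $P_i$ are distinct and conjugate, so they lie in the open set of Lemma 4.6. Let $u_i\in U(\bar K)$ be the corresponding points. Write $f_i(x)=f^{(i)}(x-a_i)$ with $f^{(i)}\in\mathbb C(U)$. Since $f_i(P_i)$ is constant, so is $u_i-a_i$. We may therefore take $a_i=u_i$.

Every automorphism of the variety $U_{\bar K}$ is affine. So the action of $\sigma\in\mathcal G$ on $W(\bar K)$ takes the form $x\mapsto\epsilon_\sigma(\sigma x)+b_\sigma$, where $\epsilon_\sigma$ is a group automorphism. The relations $\sigma P_i=P_{\sigma i}$ and $\sigma f_i=f_{\sigma i}$ give
$$u_{\sigma j}-u_{\sigma i}=\epsilon_\sigma\bigl(\sigma(u_j-u_i)\bigr),\qquad f^{(\sigma i)}\circ\epsilon_\sigma=f^{(i)}.$$

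The second identity shows that $\epsilon_\sigma$ is defined over $\mathbb C$. So $\epsilon$ is a continuous homomorphism with finite abelian image $\mu$. Its kernel is transitive on the indices, so all the $f^{(i)}$ equal one function $f$, and $f$ is $\mu$-invariant. This difference structure represents $\gamma$, and $|\mu|\le\deg f$ is small.

Now let $(U',\epsilon',u_i')$ be obtained in the same way from a second function. Put $z_{ij}=(u_j-u_i,\,u_j'-u_i')$. For $i\ne j$ these points are conjugate under $\ker\epsilon\cap\ker\epsilon'$, so they are generic points of one irreducible complex curve $Z\subset U\times U'$. By (4.1), $Z$ has small degree over both factors.

The curves $Z$ and $Z+z_{12}$ share the $n-2$ points $z_{1j}$ with $j\ge3$. By the Hodge index bound they coincide. Hence $Z+z=Z$ for all $z\in Z$, and $Z$ is a subgroup. It is stable under $(\epsilon_\sigma,\epsilon_\sigma')$, which sends $\sigma z_{12}$ to $z_{\sigma1,\sigma2}$. The group $Z$ and the points $z_{11},\dots,z_{1n}$ give a difference structure representing both functions. ∎

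## 5. Construction of the semiabelian surface

**Proposition 5.1.** *Suppose a difference structure represents a nonconstant function of degree at most $d$. Then $\phi$ has a semiabelian presentation with the same $U$ and $\mu$ and with $C^2\le2d$, in which $\kappa$ sends the pair $\{1,2\}$ to the class of $u_2-u_1$. Moreover, $X_0\times_{\bar T/\mu}\bar T$ is irreducible.*

*Proof.* The $u_i$ are distinct, and $\delta\le d$ by (4.1). Since $U(\bar K)$ is divisible, we may translate the $u_i$ so that $\sum u_i=0$.

*Step 1: $U$ is not $\mathbb G_a$.* Suppose it is. Then $u_i=\frac1n\sum_j(u_i-u_j)$, so the $u_i$ form a full set of conjugates over $K'$. Choose a place of $K'$ over which they have a pole, and expand them in Puiseux series in a uniformizer $z$. Let $r>0$ be the largest pole order, and let $e$ be its denominator.

The coefficients of $z^{-r}$ in the $u_i$ have sum zero. The set of these coefficients is stable under multiplication by $e$-th roots of unity. So they take at least $\max(e,2)$ values. Thus at least $ne/2$ of the differences $u_i-u_j$ have a pole of order $r\ge1/e$. This gives $\delta\ge n/2$, a contradiction.

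*Step 2: a curve of divisors.* For $\sigma\in\mathcal G$, the point $b_\sigma=u_{\sigma i}-\epsilon_\sigma(\sigma u_i)$ does not depend on $i$. Summing over $i$ gives $nb_\sigma=0$. So $\theta_\sigma(x)=\epsilon_\sigma(x)+b_\sigma$ defines a homomorphism $\theta$ from $\mathcal G$ onto a finite solvable group $\Gamma$ of complex automorphisms of $U$, and
$$\theta_\sigma(\sigma u_i)=u_{\sigma i}.$$
Let $\Gamma_0\subset U[n]$ be the subgroup of translations, so that $\Gamma/\Gamma_0=\mu$. Let $\hat K$ be the fixed field of $\ker\theta$. By Remark 2.2, $\ker\theta$ permutes the $u_i$ doubly transitively. In particular the $u_i$ are nonconstant.

The divisor $\mathcal D=\sum[u_i]$ is a nonconstant $\hat K$-point of the complete linear system $|n[0]|$ on $\bar U$, where $0$ is the identity of $U$. Let $\bar T_1$ be the normalization of the complex curve with generic point $\mathcal D$. Since $\theta_\sigma^{-1}\mathcal D=\sigma\mathcal D$, the group $\Gamma$ acts on $\bar T_1$.

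This action is faithful. Indeed, if $\tau\in\Gamma$ fixes $\mathcal D$, then $\tau u_1=u_j$ for some $j$. Double transitivity over $\hat K$ forces $j=1$, and then $\tau=1$. It follows that $\hat K=K\cdot\mathbb C(\bar T_1)$.

Let $C_1\subset\bar T_1\times\bar U$ be the incidence curve. It is irreducible, with generic point $(\mathcal D,u_1)$, and is stable under $\Gamma$. It has degree $n$ over $\bar T_1$. Its degree $q$ over $\bar U$ equals the degree of the image of $\bar T_1$ in the linear system, because the divisors through a given point form a hyperplane.

The degree of a map to $U$ is a seminorm if $U=\mathbb G_m$, and is the square of a seminorm if $U$ is elliptic. From $nu_1=\sum_j(u_1-u_j)$ we get $\deg u_1\le\frac{n-1}n\deg(u_2-u_1)$ on $\hat KL$. Since $[\hat KK_1:K']=n|\Gamma_0|$ and $[K'K_{12}:K']=n(n-1)$, this yields
$$1\le q\le d\,|\Gamma_0|/n.\tag{5.1}$$

*Step 3: $\bar T_1$ has genus at most one.* Suppose it has genus $g\ge2$, and let $r\ge2$ be the dimension of its linear span. Castelnuovo's bound [ACGH, Chapter III, §2] gives $g\le(q-1)^2/(2r-2)\le q^2/r$. Hurwitz's bound gives $|\Gamma_0|\le84g$. Together with (5.1), these imply
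$$re\le84d^2,\qquad\text{where }e=n^2/|\Gamma_0|.$$
If $U=\mathbb G_m$, then $e\ge n$, a contradiction.

If $U$ is elliptic, then $e=[U[n]:\Gamma_0]$. Translations by $a,b\in U[n]$ lift to linear automorphisms of $H^0(U,\mathcal O(n[0]))$ whose commutator is the Weil pairing $\langle a,b\rangle$. Lifts of elements of $\Gamma_0$ preserve a subspace of dimension $r+1$. Taking determinants there gives $\langle a,b\rangle^{r+1}=1$ for $a,b\in\Gamma_0$. As $\Gamma_0\supset eU[n]$, it follows that $n$ divides $e^2(r+1)$. This number is small, again a contradiction.

*Step 4: the surface.* The abelian group $\Gamma_0$ has order at least $n/d>24$. If $\bar T_1$ has genus one, then $\Gamma_0$ acts by translations, and we put $T_1=\bar T_1$. If it has genus zero, then $\Gamma_0$ is cyclic with two fixed points, and we let $T_1\cong\mathbb G_m$ be their complement. In both cases $\Gamma$ acts on $T_1\times U$, and $\Gamma_0$ acts by translations, freely on each factor. Put
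$$A=(T_1\times U)/\Gamma_0,\qquad T=T_1/\Gamma_0,\qquad C=\bigl(C_1\cap(T_1\times U)\bigr)/\Gamma_0.$$

The kernel of $A\to T$ is $U$. The group $\mu$ acts on $A$ and preserves $C$, and its linear parts act faithfully on $U$. An element of $\Gamma$ with trivial linear part on $T$ commutes with $\Gamma_0$. Its linear part on $U$ then fixes more than four points, and so is trivial. Thus condition (3) of Definition 1.2 holds.

The image of $\mathcal D$ in $\bar T_1/\Gamma=\bar T/\mu$ is a nonconstant $K$-point, and it defines $\beta$. The fiber of $C_1/\Gamma$ over this point consists of the $n$ orbits of the points $(\mathcal D,u_i)$, and $\mathcal G$ permutes them as it permutes the indices. So the pullback is $\phi$, and $\kappa$ is as stated. The irreducibility assertion follows from $\hat K=K\cdot\mathbb C(\bar T_1)$.

Finally, the Hodge index bound and (5.1) give $C^2\le2nq/|\Gamma_0|\le2d$. ∎

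*Proof of Theorem 1.7.* A presentation of level at most $d$ has $C^2\le2d<n$. By Lemma 2.7 its level is at least $\operatorname{gon}(X_2)$. So in either case $\operatorname{gon}(X_2)\le d$.

Let $\gamma$ be a function of minimal degree on $X_2$, and let $\gamma'$ be any nonconstant function of degree at most $d$. Apply Theorem 4.2 and Proposition 5.1 to their pullbacks to $Y_2$, with $2d$ in place of $d$. Since $\gamma$ and $\gamma'$ are symmetric in the two indices, the representing functions on $U$ are even. Hence both factor through the resulting map $\kappa$.

By minimality $\mathbb C(\gamma)=\mathbb C(\kappa)$. By Lemma 2.7 this presentation has level $\operatorname{gon}(X_2)$, so $\lambda(\phi)=\operatorname{gon}(X_2)$. Also $\gamma'\in\mathbb C(\gamma)$, and we may take for $\gamma$ the map attached to any presentation of minimal level. ∎

In particular, the level of any presentation of level at most $d$ is a multiple of $\lambda(\phi)$.

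**Proposition 5.2.** *If $\lambda(\phi)\le d$ and $n\ge13g(X)$, then $\phi$ has a presentation of minimal level in which $\beta$ is an isomorphism, and $\phi$ has at most $\lambda(\phi)+4$ branch points.*

*Proof.* Take the presentation of minimal level constructed above. Let $X_0'$ and $X'$ be the normalizations of the irreducible curves $X_0\times_{\bar T/\mu}\bar T$ and $X\times_{X_0}X_0'$.

By Lemma 2.7(2), $\bar C$ has small genus. So the ramification divisor of $\bar C\to\bar C/\mu$ has small degree, and the same holds for its pullback $X'\to X$. Hence $2g(X')$ exceeds $12g(X)\le12n/13$ by at most a small number.

Suppose $X_0'\to\bar T$ is branched at some $t\in T$. At least $n-2C^2$ points of $\bar C$ over $t$ are unramified, and $X'\to\bar C$ is branched at each of them. Then $2g(X')-2\ge n-2C^2-2\deg\beta$, a contradiction.

So the preimage $T'$ of $T$ in $X_0'$ is étale over $T$, and after a choice of origin $T'\to T$ is an isogeny. Replace $A$ and $C$ by $A\times_TT'$ and $C\times_TT'$. This multiplies $C^2$ by $\deg\beta$ and makes $\beta$ an isomorphism.

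The points of $\bar T\setminus T$ and the fixed points of nontrivial elements of $\mu$ have at most four images in $\bar T/\mu$. Every other branch point of $\phi$ comes from a free orbit of branch points of $\tilde C\to T$. By Lemma 2.7(2) there are at most $C^2/|\mu|\le\lambda(\phi)$ such orbits. ∎

## 6. Irreducibility and Galois groups of fibers

We return to the field $k$. The next lemma is the argument of Frey [Fr]. It uses Faltings' theorem [Fa]: the $k$-points of a closed subvariety $V$ of an abelian variety lie in finitely many translates of abelian subvarieties contained in $V$.

**Lemma 6.1.** *Let $Y/k$ be a smooth, projective, geometrically integral curve. For all but finitely many $Q\in|Y|_d$, there is a function in $k(Y)$ with polar divisor $Q$ or $2Q$.*

*Proof.* Otherwise infinitely many $Q$ satisfy $h^0(2Q)=1$. They have distinct classes in the variety $V\subset\operatorname{Pic}^dY$ of effective classes. By Faltings' theorem, one of them satisfies $[Q]+J\subset V$ for a nonzero abelian variety $J$. For $a\in J(\bar k)$, choose an effective divisor $D_a$ of class $[Q]+a$. Then $D_a+D_{-a}\sim2Q$, so $D_a\le2Q$. This is possible for only finitely many $a$, a contradiction. ∎

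*Proof of Theorems 1.3 and 1.4.* We ignore the finitely many branch points. Let $\tilde X_k$ be the Galois closure of $\phi$ over $k$.

Suppose a group $H$ occurs as $G_P$ for infinitely many $P\in|X_0|_d$. Then $\tilde X_k/H$ has infinitely many points of degree $d$. By Lemma 6.1, applied over its field of constants, a geometric component $\tilde X/(H\cap G)$ has gonality at most $2d$. By Proposition 3.1, $H$ contains a conjugate of $A_{n-2}$. This step needs only $2d\le c_0n$.

A subgroup of $S_n$ containing $A_{n-2}$ either preserves a pair, or is conjugate to one of $A_n,S_n,A_{n-1},S_{n-1}$. If $G_P$ is one of the last four, then $P\notin\operatorname{Red}_d(\phi)$. If $G_P$ preserves a pair, then $P$ is the image of a point of $|X_2|_d$. It remains to study $|X_2|_d$.

Write $\lambda=\lambda(\phi)$. If $\lambda>2d$, then $|X_2|_d$ is finite by Lemma 6.1 and Theorem 1.7, and both theorems follow. Suppose $\lambda\le2d$. By Theorem 1.7, the functions of degree at most $2d$ on $X_2$ generate the field $\mathbb C(\kappa)$. This field is therefore stable under $\operatorname{Aut}(\mathbb C/k)$, and $\kappa$ descends to a $k$-morphism $X_2\to B$ of degree $\lambda$ onto a conic.

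By Lemma 6.1, all but finitely many $Q\in|X_2|_d$ are unramified for $\kappa$ and form the support of the polar divisor of a function pulled back from $B$. Such a $Q$ is the fiber over a point of $B$ of degree $d/\lambda$. A conic with a point of odd degree has a rational point. So if $|X_2|_d$ is infinite, then
$$\lambda\mid d,\qquad\text{and either }d/\lambda\text{ is even or }B(k)\ne\emptyset.\tag{6.1}$$
This proves Theorem 1.4, the description of $\operatorname{Red}_d(\phi)$, and the necessity of the conditions in Theorem 1.3.

Conversely, assume (6.1). Then $B$ has a function of degree $d/\lambda$ over $k$, which pulls back to a function $t$ of degree $d$ on $X_2$. The covering $X_2\to X_0$ is indecomposable of degree greater than $d$, so $k(X_2)=k(X_0)(t)$. Hence, for all but finitely many $t_0\in k$, the points of $t^{-1}(t_0)$ have the same residue fields as their images in $X_0$.

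Apply Hilbert's irreducibility theorem to $\tilde X_k\to X_2\xrightarrow{t}\mathbb P^1$. It gives infinitely many $P\in|X_0|_d$ for which $G_P$ is the full stabilizer of a pair in $\operatorname{Gal}(\tilde X_k/X_0)$. This group has orbits of sizes $2$ and $n-2$, so $P\in\operatorname{Red}_d(\phi)$. Finally, $B$ acquires a point over a quadratic extension of $k$. ∎

*Proof of Theorems 1.5 and 1.1.* Theorem 1.5 follows from Theorem 1.3, Proposition 5.2, and the remark preceding that proposition.

If $X_0=\bar T/\mu$ has genus one, then $\mu$ is trivial and $T$ is elliptic. By Lemma 2.7(3), $A$ is then an abelian surface. Conversely, a homomorphism $A\to E$ as in Theorem 1.1 has connected kernel, since $\phi$ factors through no nontrivial isogeny. So it defines a presentation of level $C^2$. ∎

## 7. Common values on algebraic points

*Proof of Theorem 1.6.* Suppose the coverings are not isomorphic over $\mathbb C$. By Goursat's lemma, their joint monodromy contains $A_n\times A_{n'}$. So $X\times_{X_0}X'$ is geometrically irreducible. It has infinitely many points of degree at most $d^2$. By Lemma 6.1, its normalization has a nonconstant function $\gamma$ of degree $e\le2d^2$.

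Work over $\mathbb C$, and write $K_j'\subset L'$ for the fields attached to $\phi'$. The conjugates $\gamma_{ij}\in K_iK_j'$ of $\gamma$ form an $n\times n'$ matrix with entries of height $h=e/(nn')$. Since $e<\min(n,n')$, the entries in each row and in each column are distinct.

We apply Proposition 2.6 to
$$F_0=\mathbb C(\gamma_{11},\gamma_{21}),\qquad E=K_{12}K_1',\qquad S=\{(\gamma_{1j},\gamma_{2j}):2\le j\le n'\}.$$
Lemma 2.4 gives $[E:F_0]\le e$ and $\rho(F_0)\le2e(1+e)/n'$. Also $2e|S|h\le2e^2/n$.

Some elementary symmetric function of $\gamma_{11},\dots,\gamma_{n1}$ is nonconstant. It lies in $K_1'$ and has height at most $e/n'<1$, so it is not in $K$. By Lemma 2.3(4), its conjugates generate a field $F_1\subset L'\subset E(S)$ with $\rho(F_1)\ge1/84$. So the hypotheses hold, and the dimension in Proposition 2.6 is at most $1+400eD\,n'/n$.

For $D=1$ this dimension is at least $2$. Hence $n\le400en'$, and by symmetry $n'\le400en$. So the $\gamma_{ij}$ are low, and $S$ lies on a plane curve of small degree. After adding a line, this curve contains all $n'$ points $(\gamma_{1j},\gamma_{2j})$.

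These points are permuted by $\operatorname{Gal}(\bar K/K_{12})$ through a group containing $A_{n'}$. As in Lemma 4.3, they lie on one irreducible curve of small degree defined over $K_{12}$. Scale its equation $Q$ so that one coefficient is $1$. By Bézout and Cramer's rule, as in Lemma 4.5, all coefficients of $Q$ are low elements of $K_{12}$.

If all of them were constant, conjugation would give $Q(\gamma_{11},\gamma_{i1})=0$ for every $i\ge2$. But $Q(\gamma_{11},y)$ would then be a nonzero polynomial of small degree with $n-1$ roots. So some coefficient is a nonconstant function of small degree on $Y_2$.

Therefore $X_2$ has small gonality, and $\lambda(\phi)$ is small by Theorem 1.7. By symmetry, so is $\lambda(\phi')$. ∎
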